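\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\by}{\mathbf y}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bv}{\mathbf v}
\newcommand{\bq}{\mathbf q}
\newcommand{\bk}{\mathbf k}
\newcommand{\bl}{\boldsymbol\ell}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\bdel}{\boldsymbol\delta}
\newcommand{\bet}{\boldsymbol\eta}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\uad}{\mathcal U_{\rm ad}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ip}[2]{(\!(#1,#2)\!)}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\quad}
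\newcommand{\pf}{\par\medskip\noindent{\sc Proof:}\quad}
\newcommand{\qed}{\hfill$\blacksquare$\par\medskip}

\title{Almost sure nondegeneracy and strong stationarity\\ in the optimal boundary control\\ of a viscous Cahn--Hilliard system\\ with double obstacle potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We consider the optimal boundary control of the viscous Cahn--Hilliard system with dynamic boundary condition and double obstacle potentials. We show that the main difficulties of this nonsmooth, nonconvex problem are confined to null sets of data. For almost every target, the optimal control is unique and is the strong limit of all optimal controls of the deep quench approximation. A counterexample shows that ``almost every'' cannot be dropped. For suitable Gaussian data we obtain growth conditions and convergence rates, with no hypothesis on the free boundary. For almost every external field, all local minimizers are strongly stationary, although the control is constrained and acts only on the boundary. For logarithmic potentials, quadratic growth in the control norm holds for almost every target. The growth results rest on a sharp, dimension-free estimate for the minimum of an arbitrary lower semicontinuous function under Gaussian perturbation.
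\end{abstract}

\section{Introduction}

Fix $T>0$ and a bounded connected domain $\Omega\subset\R^N$, $N\in\{2,3\}$, with smooth boundary $\Gamma$ and outer normal $\mathbf n$. We write $Q:=\Omega\times(0,T)$, $\Sigma:=\Gamma\times(0,T)$, and
\begin{gather*}
H:=L^2(\Omega),\quad V:=H^1(\Omega),\quad H_\Gamma:=L^2(\Gamma),\quad V_\Gamma:=H^1(\Gamma),\\
\cH:=H\times H_\Gamma,\qquad \cV:=\{(v,v_\Gamma)\in V\times V_\Gamma:\ v_{|\Gamma}=v_\Gamma\}.
\end{gather*}
Bold letters stand for pairs, as in $\bv=(v,v_\Gamma)$. The following data are given.

\head{(A1)} $\beta_1,\dots,\beta_4\ge0$, $\beta_5>0$, $M_0>0$, $z_Q\in L^2(Q)$, $z_\Sigma,u_d\in L^2(\Sigma)$, $z_\Omega\in H$, $z_\Gamma\in H_\Gamma$, $\widetilde u_1,\widetilde u_2\in L^\infty(\Sigma)$, and $\bl\in\cG:=L^2(0,T;\cH)$.

\medskip
The cost functional is
\begin{align}
\cJ(\by,u):={}&\frac{\beta_1}2\|y-z_Q\|^2_{L^2(Q)}+\frac{\beta_2}2\|y_\Gamma-z_\Sigma\|^2_{L^2(\Sigma)}+\frac{\beta_3}2\|y(T)-z_\Omega\|_H^2\nonumber\\
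&+\frac{\beta_4}2\|y_\Gamma(T)-z_\Gamma\|^2_{H_\Gamma}+\frac{\beta_5}2\|u-u_d\|^2_{L^2(\Sigma)},
\end{align}
and the state system reads
\begin{gather}
\partial_ty-\Delta w=0,\qquad w=\partial_ty-\Delta y+\xi+f_2'(y)-\ell\quad\text{in }Q,\label{s1}\\
\partial_{\mathbf n}w=0,\qquad \partial_ty_\Gamma-\Delta_\Gamma y_\Gamma+\partial_{\mathbf n}y+\xi_\Gamma+g_2'(y_\Gamma)=u+\ell_\Gamma\quad\text{on }\Sigma,\label{s2}\\
\xi\in\partial I_{[-1,1]}(y),\qquad \xi_\Gamma\in\partial I_{[-1,1]}(y_\Gamma),\label{s3}\\
y_{|\Gamma}=y_\Gamma,\qquad \by(0)=\by_0.\label{s4}
\end{gather}
With $\cX:=H^1(0,T;H_\Gamma)\cap L^\infty(\Sigma)$, the set of admissible controls is
\[
\uad:=\{u\in\cX:\ \widetilde u_1\le u\le\widetilde u_2,\ \|\partial_tu\|_{L^2(\Sigma)}\le M_0\},
\]
which we assume to be nonempty. We study the problem
\[
(\cP_0)\qquad\text{Minimize }\cJ(\by,u)\text{ subject to \eqref{s1}--\eqref{s4} and }u\in\uad .
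\]
Here $y$ is a conserved order parameter, $w$ is the chemical potential, and $\bl$ is an external field. The indicator function $I_{[-1,1]}$ keeps $y$ between the pure phases $\pm1$.

For $u_d=0$ and $\bl=0$, this is the problem of Colli, Farshbaf-Shaker, Gilardi and Sprekels \cite{CFGS}. They approach it through the \emph{deep quench} problems $(\cP_\alpha)$, $0<\alpha\le1$, in which \eqref{s3} is replaced by
\begin{equation}\label{log}
\xi=\varphi(\alpha)h'(y),\qquad \xi_\Gamma=\psi(\alpha)h'(y_\Gamma),
\end{equation}
where $h(r):=(1+r)\ln(1+r)+(1-r)\ln(1-r)$, and $\varphi,\psi$ vanish as $\alpha\searrow0$. Their paper leaves two questions open. Is every optimal control for $(\cP_0)$ a limit of optimal controls for $(\cP_\alpha)$? And is there a distinguished adjoint state, with a multiplier that is concentrated on the contact set? The second difficulty recurs in later work on the method; see \cite[Rem.~5.6]{CGS3} and \cite[Rem.~4]{CGSS}.

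The sharpest of the usual first-order conditions for such problems is \emph{strong stationarity}. It was proved for the elliptic obstacle problem by Mignot and Puel \cite{MP} and for the parabolic one by Christof \cite{Chr}; see also the recent differentiability result \cite{BC} for two obstacles. These proofs need the directional differentiability of the state and a rich supply of distributed controls. Under control constraints, the condition can fail \cite{W}. For Cahn--Hilliard systems with distributed control, weaker conditions were derived in \cite{HW}.

Convergence rates for optimal controls meet a different obstruction. They are normally proved under a growth condition or a second-order sufficient condition, which is assumed at the unknown minimizer \cite{CT,MT}. Such a condition cannot be expected for all data, since tracking problems with a nonaffine state map typically have targets with several minimizers \cite{CH}.

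We show that all of these properties hold for almost all data. A property is said to hold for \emph{almost every} element of a separable Hilbert space if it holds almost surely for \emph{every} nondegenerate Gaussian measure on that space. This includes measures with any mean and arbitrarily small variance, as well as measures whose noise is smooth. Our results are as follows.

\begin{itemize}
\item[(i)] For almost every $z_\Sigma$, problem $(\cP_0)$ has a unique optimal control, and all optimal controls for $(\cP_\alpha)$ converge to it strongly (Theorem 4.1). For exceptional targets, the answer to the first question is negative (Theorem 4.5).
\item[(ii)] For suitable Gaussian data, growth conditions hold with explicit bounds on the probability of failure (Theorem 4.3). For a random $u_d$ and $\varphi(\alpha)=\psi(\alpha)=\alpha$, the optimal states converge with every order below $1/2$, and the optimal controls with every order below $1/4$ (Corollary 4.4).
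\item[(iii)] For each $\alpha>0$ and almost every $z_\Sigma$, every local minimizer of $(\cP_\alpha)$ has quadratic growth in $L^2(\Sigma)$ (Theorem 4.1). This is the property that second-order conditions such as those in \cite{CFGS2} are meant to guarantee.
\item[(iv)] For almost every $\bl$, every local minimizer of $(\cP_0)$ is strongly stationary. At the global minimizer, the adjoint state is the gradient of the optimal value (Theorem 5.1).
\end{itemize}

In finite dimensions, results of this kind go back to Spingarn and Rockafellar \cite{SR} and, for complementarity constraints, to Scholtes and St\"ohr \cite{SS}. They rely on Sard's theorem, which is not available here. In infinite dimensions, variational principles give uniqueness or growth on dense sets of data \cite{Bar,BP}, but they do not say how large these sets are in measure. Almost sure uniqueness of the minimizer of a Gaussian process is classical \cite{KP}, and an anti-concentration estimate for near-minimizers at one fixed scale was given in \cite{BDGR}. Our Theorem 3.1 gives quadratic growth at all scales at once, under a condition that cannot be weakened. Its proof carries the contact-set argument of Alexandrov and Jensen (see \cite[Lemma A.3]{CIL}) over to Gaussian measure.

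For (iv), we use the classical view of multipliers as derivatives of the optimal value \cite{Cl}, together with the variations of the state used in \cite{MP}. This avoids any differentiation of the control-to-state operator.

Two limitations should be noted. For $\alpha=0$ we do not obtain quadratic growth in the norm of the control. Also, the convergence of the deep quench adjoint states to the adjoint state in (iv) is obtained only after averaging over $\bl$ (Remark 5.2).

Section 2 collects the estimates for the state equations, and Section 3 contains the Gaussian growth principle. Section 4 proves (i)--(iii), and Section 5 proves (iv). We denote by $v^\Omega$ the mean value of $v$ over $\Omega$, by $\|\cdot\|$ and $(\cdot,\cdot)$ the norm and the inner product of $L^2(\Sigma)$, and by $\|\cdot\|_*$ the norm of $L^2(0,T;V_\Gamma^*)$. Constants $C$ may change from line to line.

\section{General assumptions and state equations}

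Besides {\bf (A1)}, the following hypotheses are in force throughout.

\head{(A2)} $f_2,g_2\in C^3([-1,1])$.

\head{(A3)} $\by_0\in\cV\cap(H^2(\Omega)\times H^2(\Gamma))$ and $|y_0|<1$ on $\overline\Omega$. We put $m_0:=y_0^\Omega$.

\head{(A4)} $\varphi,\psi\in C^0([0,1])$ vanish at $0$, are positive on $(0,1]$, and satisfy $\varphi\le C\psi$.

\medskip
Let $\cH_\Omega$ and $\cV_\Omega$ consist of the pairs in $\cH$ and $\cV$ with $v^\Omega=0$. Let $\cN$ be the inverse of the Neumann operator $-\Delta$ on functions of mean zero. The forms
\[
\ip{\by}{\bv}:=(\by,\bv)_{\cH}+\int_\Omega v\,\cN y,\qquad
B(\by,\bv):=\int_\Omega\nabla y\cdot\nabla v+\int_\Gamma\nabla_\Gamma y_\Gamma\cdot\nabla_\Gamma v_\Gamma
\]
are equivalent inner products on $\cH_\Omega$ and on $\cV_\Omega$, respectively. We set
\begin{gather*}
\cW:=H^1(0,T;\cH)\cap L^2(0,T;\cV),\qquad \cW_0:=\{\bet\in\cW:\ \eta^\Omega\equiv0,\ \bet(0)=0\},\\
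\cE:=C^0([0,T];\cH)\cap L^2(0,T;\cV),\qquad \cF:=L^2(0,T;\cV_\Omega^*).
\end{gather*}
Elements of $\cG$ act as elements of $\cF$, and they form a dense subset of it. Testing with pairs of mean zero eliminates $w$ and leads to the following notion.

\head{Definition 2.1:} {\em Let $\alpha\in[0,1]$ and $F\in\cF$. An $\alpha$-solution with load $F$ is a function $\by\in\cW$ with $|y|\le1$ and $y^\Omega\equiv m_0$ such that
\begin{equation}\label{weak}
\ip{\partial_t\by}{\bv}+B(\by,\bv)+\big(\bxi+(f_2'(y),g_2'(y_\Gamma)),\bv\big)_{\cH}=\langle F,\bv\rangle
\end{equation}
for all $\bv\in\cV_\Omega$ and almost all $t$. Here $\bxi\in\cG$ satisfies \eqref{s3} if $\alpha=0$, and \eqref{log} if $\alpha>0$.}

\medskip
We use the following known facts. Part (a) is contained in \cite[Thms.~2.2 and 2.3]{CGS1}. Part (b) is contained in \cite[Prop.~2.3, Cor.~3.3, and (2.22)]{CFGS}, where the separation property is taken from \cite{CGS2}.

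\head{Proposition 2.2:} {\em {\rm(a)} For $\alpha\in[0,1]$, $u\in L^2(\Sigma)$ and $\bl\in\cG$, there is a unique $\alpha$-solution with load $\bl+(0,u)$ and initial value $\by_0$. It belongs to $L^\infty(0,T;\cV)$.

{\rm(b)} Let $\bl=0$. Then $y_\Gamma$ is bounded in $L^2(0,T;H^2(\Gamma))$, uniformly for $\alpha\in[0,1]$ and $u\in\uad$. For each $\alpha>0$ there is $r_\alpha<1$ such that $|y|\le r_\alpha$ for all $u\in\uad$.}

\medskip
We denote this solution by $\cS_\alpha(u,\bl)$, or by $\cS_\alpha(u)$ if $\bl$ is fixed. The reduced cost is $j_\alpha(u):=\cJ(\cS_\alpha(u),u)$.

\head{Lemma 2.3:} {\em Let $\by_1,\by_2$ be $\alpha$-solutions with loads $F_1,F_2$, and put $\bdel:=\by_1-\by_2$ and $F:=F_1-F_2$. With $C$ independent of $\alpha$,
\begin{equation}\label{stab0}
\|\bdel\|_{\cE}^2\le C\Big(\|\bdel(0)\|_{\cH}^2+\int_0^T\langle F,\bdel\rangle^+\,dt\Big).
\end{equation}
Consequently,
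\begin{equation}\label{stab}
\|\bdel\|_{\cE}\le C\big(\|\bdel(0)\|_{\cH}+\min\{\|F\|_{\cF},\|F\|_{L^1(0,T;\cH)}\}\big).
\end{equation}
The same estimates hold on subintervals of $(0,T)$.}

\pf Test the difference of the identities \eqref{weak} with $\bdel$. The term containing $\bxi_1-\bxi_2$ is nonnegative, and $f_2',g_2'$ are Lipschitz continuous. Gronwall's lemma gives \eqref{stab0}, and \eqref{stab} follows.\qed

\head{Lemma 2.4:} {\em Let $\bl=0$. Then $\cS_\alpha(u)$ is bounded in $W^{1,\infty}(0,T;\cH)\cap H^1(0,T;\cV)$, uniformly for $\alpha\in[0,1]$ and $u\in\uad$.}

\pf By {\bf (A3)}, the constant function $\by_0$ is an $\alpha$-solution whose load is bounded in $\cH$, uniformly in $\alpha$. Hence \eqref{stab} on $(0,s)$ shows that $\by=\cS_\alpha(u)$ satisfies $\|\by(s)-\by_0\|_{\cH}\le Cs$. Now apply \eqref{stab} to $\by(\cdot+s)$ and $\by$ on $(0,T-s)$. Their loads differ by at most $M_0s$ in $L^2(0,T-s;\cH)$, so the difference quotients are bounded as claimed.\qed

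For the deep quench error, we put
\[
\theta(t):=t\ln(e+1/t),\qquad \ve(\alpha):=\theta(\varphi(\alpha))+\theta(\psi(\alpha)).
\]

\head{Lemma 2.5:} {\em We have $\|\cS_\alpha(u,\bl)-\cS_0(u,\bl)\|_{\cE}\le C\ve(\alpha)$, with $C$ independent of $\alpha$, $u$ and $\bl$.}

\pf Since $|h'(r)|\le\ln(2/(1-|r|))$, we have $\int_{-1}^1(|h'|-\Lambda)^+\le4e^{-\Lambda}$ for $\Lambda\ge1$. Choose $\Lambda=\ln(e+1/t)$ and use the convexity of $h$. For $t>0$, $|r|<1$ and $|r'|\le1$, this gives
\begin{equation}\label{elem}
t\,h'(r)(r'-r)\le t\,(h(r')-h(r))\le\theta(t)|r'-r|+4\theta(t)^2 .
\end{equation}
Let $\by^\alpha:=\cS_\alpha(u,\bl)$, with selection $\bxi^\alpha$. It is a $0$-solution, with selection $0$, for the load $\bl+(0,u)-\bxi^\alpha$. By \eqref{stab0} and \eqref{elem}, its difference $\bdel$ from $\cS_0(u,\bl)$ satisfies $\|\bdel\|_{\cE}^2\le C\ve(\alpha)\|\bdel\|_{\cE}+C\ve(\alpha)^2$.\qed

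All states take values in $[-1,1]$, so the tracking terms of $\cJ$ are Lipschitz continuous on them in the norm of $\cE$. Therefore
\begin{equation}\label{jerr}
|j_\alpha(u)-j_0(u)|\le C\ve(\alpha)\qquad\text{for all }u\in\uad .
\end{equation}
With the weak topology of $L^2(\Sigma)$, the set $\uad$ is a compact metric space. By the Arzel\`a--Ascoli theorem, it is also compact for $\|\cdot\|_*$. By \eqref{stab}, $\cS_\alpha:\uad\to\cE$ is continuous in the weak topology, and so $j_\alpha$ is lower semicontinuous.

Local minimizers are always understood with respect to the norm $\|\cdot\|$. To treat all of them at once, we fix a countable dense subset of $\uad$. Let $\mathfrak B$ be the countable family of the intersections of $\uad$ with closed balls that are centered in this subset and have positive rational radius. Then $\uad\in\mathfrak B$, and each $\cM\in\mathfrak B$ is convex and weakly compact. Every local minimizer $\bar u$ is a minimizer over some $\cM\in\mathfrak B$ that is a neighborhood of $\bar u$ in $\uad$.

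\section{Growth of randomly perturbed functionals}

The result of this section does not refer to the state system. Let $\gamma_1,\gamma_2,\dots$ be independent standard Gaussian variables.

\head{Theorem 3.1:} {\em Let $\cM$ be a nonempty compact metric space. Let $F:\cM\to\R$ be lower semicontinuous, and let $x_i:\cM\to\R$, $i\ge1$, be continuous. Suppose that the positive numbers $a_i,b_i,\sigma_i$ satisfy
\begin{equation}\label{hyp}
\sup_{\cM}\sum_ia_ix_i^2\le1,\qquad\sum_i\frac{\sigma_i^2}{a_i}<\infty,\qquad S^2:=\sum_i\frac{b_i^2}{a_i\sigma_i^2}<\infty .
\end{equation}
Put $F_\gamma:=F-\sum_i\sigma_i\gamma_ix_i$, and let $c>0$. With probability at least $1-cS$, there is $\bar m\in\cM$ such that
\begin{equation}\label{grow}
F_\gamma(m)-F_\gamma(\bar m)\ge\frac c2\sum_ib_i\,\big(x_i(m)-x_i(\bar m)\big)^2\qquad\text{for all }m\in\cM .
\end{equation}
In particular, almost surely \eqref{grow} holds for some $c>0$.}

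\pf Replacing $x_i,\sigma_i,a_i$ by $b_i^{1/2}x_i$, $b_i^{-1/2}\sigma_i$, $a_i/b_i$, we may assume that $b_i=1$. We may also assume that $cS<1$.

\head{First step: an expanding map.} Fix $n$ and write $x=(x_1,\dots,x_n)$. Let $G_n$ be the set of those $z\in\R^n$ for which some $\bar m$ satisfies
\begin{equation}\label{Gn}
F(m)-z\cdot x(m)\ge F(\bar m)-z\cdot x(\bar m)+\frac c2|x(m)-x(\bar m)|^2\quad\text{for all }m\in\cM .
\end{equation}
This set is closed, by compactness and lower semicontinuity. The function
\[
W(z):=\max_{m\in\cM}\Big(z\cdot x(m)-F(m)+\frac c2|x(m)|^2\Big)
\]
is convex and finite. It is thus differentiable on a Borel set $D$ of full Lebesgue measure. If $z\in D$ and $\bar m$ attains the maximum, then $x(\bar m)=\nabla W(z)$. Insert the identity
\[
|x(m)|^2-|x(\bar m)|^2=2x(\bar m)\cdot(x(m)-x(\bar m))+|x(m)-x(\bar m)|^2
\]
into the inequality that expresses the maximality of $\bar m$. The result is \eqref{Gn}, with $z$ replaced by
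\[
\Theta(z):=z+c\,\nabla W(z).
\]
Hence $\Theta(D)\subset G_n$. Since $\nabla W$ is monotone, $|\Theta(z)-\Theta(z')|\ge|z-z'|$. The inverse of $\Theta$ is therefore $1$-Lipschitz and does not increase outer Lebesgue measure. It follows that $|\Theta^{-1}(A)|\le|A\cap G_n|$ for all Borel sets $A$. For every nonnegative Borel function $\varrho$, this yields
\begin{equation}\label{push}
\int_{G_n}\varrho(z)\,dz\ge\int_D\varrho(\Theta(z))\,dz .
\end{equation}

\head{Second step: the Gaussian measure of $G_n$.} Let $\varrho$ be the density of $Z_n:=(\sigma_i\gamma_i)_{i\le n}$, and put $\bar x:=\nabla W(Z_n)$. Then \eqref{push} becomes
\[
\mathbb P(Z_n\in G_n)\ge\mathbb E\exp\Big(-c\sum_{i\le n}\frac{\gamma_i\bar x_i}{\sigma_i}-\frac{c^2}2\sum_{i\le n}\frac{\bar x_i^2}{\sigma_i^2}\Big).
\]
Since $\sum_{i\le n}a_i\bar x_i^2\le1$, we have
\[
\mathbb E\sum_{i\le n}\frac{\gamma_i\bar x_i}{\sigma_i}\le\mathbb E\Big(\sum_{i\le n}\frac{\gamma_i^2}{a_i\sigma_i^2}\Big)^{1/2}\le S,\qquad\sum_{i\le n}\frac{\bar x_i^2}{\sigma_i^2}\le S^2 .
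\]
By Jensen's inequality, $\mathbb P(Z_n\in G_n)\ge\exp(-cS-c^2S^2/2)\ge1-cS$.

\head{Third step: the limit $n\to\infty$.} With probability at least $1-cS$, we have $Z_n\in G_n$ for infinitely many $n$. Moreover, $\sum_i\sigma_i^2\gamma_i^2/a_i<\infty$ almost surely, so the series in $F_\gamma$ converges uniformly on $\cM$. On the intersection of these events, choose a subsequence along which the points $\bar m_n$ from \eqref{Gn} converge to some $\bar m$. Keep only the first $k$ squares on the right-hand side of \eqref{Gn}. Letting first $n$ and then $k$ tend to infinity gives \eqref{grow}.\qed

\head{Remark 3.2:} The condition $S<\infty$ is necessary. If $S=\infty$, there are $r_i>0$ with $\sum a_ir_i^2\le1$ and $\sum b_ir_i/\sigma_i=\infty$. Take $\cM=\prod_i\{-r_i,r_i\}$, the coordinate functions $x_i$, and $F=0$. Changing the sign of one coordinate of the minimizer, we see that \eqref{grow} requires $|\gamma_i|\ge c\,b_ir_i/\sigma_i$ for all $i$. This event has probability zero for every $c>0$.

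\section{Uniqueness and approximation of optimal controls}

In this section $\bl=0$.

\subsection{Almost every target}

\head{Theorem 4.1:} {\em Let $\beta_2>0$, and let all data other than $z_\Sigma$ be fixed.

{\rm(i)} For almost every $z_\Sigma\in L^2(\Sigma)$, problem $(\cP_0)$ has exactly one optimal control $\bar u$. For any choice of optimal controls $u^\alpha$ for $(\cP_\alpha)$, we have $u^\alpha\to\bar u$ strongly in $L^2(\Sigma)$ as $\alpha\searrow0$. Moreover, every local minimizer of $(\cP_0)$ is strict and is a strong limit of local minimizers of $(\cP_\alpha)$.

{\rm(ii)} Let $\alpha\in(0,1]$. For almost every $z_\Sigma\in L^2(\Sigma)$ and every local minimizer $\bar u$ of $(\cP_\alpha)$, there is $c>0$ such that
\begin{equation}\label{quad}
j_\alpha(u)\ge j_\alpha(\bar u)+c\,\|u-\bar u\|^2
\end{equation}
for all $u\in\uad$ near $\bar u$. For the global minimizer, \eqref{quad} holds on all of $\uad$.}

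\pf A nondegenerate Gaussian measure on $L^2(\Sigma)$ is the law of $z^0+\sum_i\sigma_i\gamma_ie_i$, where $(e_i)$ is an orthonormal basis, $\sigma_i>0$, and $\sum\sigma_i^2<\infty$. Fix $\alpha\in[0,1]$ and $\cM\in\mathfrak B$. Up to an additive constant, the reduced cost for this random target has the form $F_\gamma$. Here $F$ is the reduced cost for the target $z^0$, and $x_i(u)=\beta_2(y_\Gamma,e_i)$ with $\by=\cS_\alpha(u)$. Since $|y_\Gamma|\le1$, conditions \eqref{hyp} hold with $a_i=(\beta_2^2|\Sigma|)^{-1}$ and $b_i=\sigma_i^2$.

Introduce the norm $|v|_\sigma^2:=\sum_i\sigma_i^2(v,e_i)^2$. By Theorem 3.1, almost surely each $\cM\in\mathfrak B$ contains a point $\bar u$, with state $\bar\by$, such that for some $c>0$
\begin{equation}\label{wg}
j_\alpha(u)-j_\alpha(\bar u)\ge c\,|y_\Gamma-\bar y_\Gamma|_\sigma^2\qquad\text{for all }u\in\cM .
\end{equation}
We fix a target with this property. For $u\in\cM$, put $v:=u-\bar u$ and $\bdel:=\cS_\alpha(u)-\bar\by$. By \eqref{stab0},
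\begin{equation}\label{del}
\|\bdel\|_{\cE}^2\le C\,\|v\|\,\|\delta_\Gamma\| .
\end{equation}

\head{Proof of (i).} Let $\alpha=0$, and let $u$ be another minimizer over $\cM$. Then $\delta_\Gamma=0$ by \eqref{wg}, and $\bdel=0$ by \eqref{del}. The sets $\partial I_{[-1,1]}(r)$ are convex, so $(u+\bar u)/2$ also generates the state $\bar\by$. Since $\beta_5>0$, strict convexity forces $u=\bar u$.

Now let $u^\alpha$ minimize $j_\alpha$ over $\cM$. By \eqref{jerr},
\begin{equation}\label{gap}
j_0(u^\alpha)-j_0(\bar u)\le C\ve(\alpha).
\end{equation}
Every weak limit point of $(u^\alpha)$ therefore minimizes $j_0$ over $\cM$, so $u^\alpha\to\bar u$ weakly. Both $j_0(u^\alpha)$ and its tracking part converge. Hence $\|u^\alpha-u_d\|\to\|\bar u-u_d\|$, and the convergence is strong. The choice $\cM=\uad$ gives the global statements. Choosing $\cM$ as a neighborhood of a local minimizer gives the local ones.

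\head{Proof of (ii).} Here the constants may depend on $\alpha>0$. By Proposition 2.2(b), the nonlinearities $\varphi(\alpha)h'+f_2'$ and $\psi(\alpha)h'+g_2'$ are of class $C^2$ on a compact interval containing the values of all states. For $0<s<1$, the function $\bar\by+s\bdel$ is thus an $\alpha$-solution with load $(0,\bar u+sv)+\mathbf r$, where $|r|\le Cs\delta^2$ and $|r_\Gamma|\le Cs\delta_\Gamma^2$. Since $V\subset L^4(\Omega)$ and $V_\Gamma\subset L^4(\Gamma)$, estimates \eqref{stab} and \eqref{del} yield
\[
\|\cS_\alpha(\bar u+sv)-(\bar\by+s\bdel)\|_{\cE}\le Cs\|\bdel\|_{\cE}^2\le Cs\,\|v\|\,\|\delta_\Gamma\| .
\]
By the convexity of $\cJ$,
\[
0\le j_\alpha(\bar u+sv)-j_\alpha(\bar u)\le s\big(j_\alpha(u)-j_\alpha(\bar u)\big)-\frac{\beta_5}2s(1-s)\|v\|^2+Cs\,\|v\|\,\|\delta_\Gamma\| .
\]
Dividing by $s$, letting $s\searrow0$, and using Young's inequality, we find
\begin{equation}\label{gard}
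\frac{\beta_5}4\|v\|^2\le j_\alpha(u)-j_\alpha(\bar u)+C\|\delta_\Gamma\|^2 .
\end{equation}
Next, test the equation for $\bdel$ with $\partial_t\bdel$, which Lemma 2.4 permits. Together with \eqref{stab}, this gives $\|\delta_\Gamma\|_{H^1(\Sigma)}\le C\|v\|$. Ehrling's lemma then yields $\|\delta_\Gamma\|^2\le\eta\|v\|^2+C_\eta|\delta_\Gamma|_\sigma^2$ for every $\eta>0$. For small $\eta$, \eqref{gard} and \eqref{wg} imply \eqref{quad} on $\cM$.\qed

\head{Remark 4.2:} Besides \eqref{wg}, the proof of (ii) uses only two properties. The state depends in a Lipschitz way on the control, with values in a compactly embedded space, and \eqref{gard} holds. The argument therefore applies to any tracking problem with these properties. It requires no description of the critical cone of $\uad$.

\subsection{Growth conditions and convergence rates}

For $\alpha=0$, a suitable choice of the noise gives growth in standard norms. Let $(\phi_j)$ be an orthonormal basis of $H_\Gamma$ consisting of eigenfunctions of $1-\Delta_\Gamma$, with eigenvalues $\nu_j\ge1$. By Weyl's law, $\sum_j\nu_j^{-p}<\infty$ for $p>(N-1)/2$. Let $e_{kj}$, $k\ge0$, be the functions $\cos(k\pi t/T)\phi_j$, normalized in $L^2(\Sigma)$, and let $\gamma_{kj}$ be independent standard Gaussian variables. We consider the noise
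\[
Z:=\sum_{k,j}\varsigma_{kj}\gamma_{kj}e_{kj}
\]
of level $\rho>0$ in three cases. Below, $A_{kj}:=\nu_j(k^2+\nu_j)$, and $\by,\bar\by$ are the states of $u,\bar u$.

\begin{itemize}
\item[(a)] Let $\beta_2>0$ and $\kappa>1+N/2$. The target is $z_\Sigma+\rho Z$ with $\varsigma_{kj}^2=A_{kj}^{(1-\kappa)/2}$, and $D(u):=\|y_\Gamma-\bar y_\Gamma\|^\kappa$.
\item[(b)] Let $\kappa>2$. The reference control is $u_d+\rho Z$ with $\varsigma_{kj}^2=(1+k^2)^{(1-\kappa)/2}\nu_j^{-\kappa/2}$, and $D(u):=\|u-\bar u\|_*^\kappa$.
\item[(c)] Let $\beta_2>0$. The target is $z_\Sigma+\rho Z$ with $\varsigma_{kj}=1$ (white noise), and $D(u):=\|y_\Gamma-\bar y_\Gamma\|^2$.
\end{itemize}
In (a) and (b), $Z$ belongs to $L^2(\Sigma)$ almost surely, as the proof will show. In (c), we drop the infinite constant in the cost, as is customary. That is, we add $-\beta_2\rho\sum\gamma_{kj}(y_\Gamma,e_{kj})$ to the unperturbed cost.

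\head{Theorem 4.3:} {\em In each of the three cases there is a constant $K$, independent of the targets and of $u_d$, such that the following holds for all $\rho,t>0$. With probability at least $1-Kt$, the perturbed problem $(\cP_0)$ has an optimal control $\bar u$ with
\begin{equation}\label{rategrow}
j_0(u)-j_0(\bar u)\ge t\rho\,D(u)\qquad\text{for all }u\in\uad .
\end{equation}}

\pf We apply Theorem 3.1 on $\cM=\uad$.

In (a) and (c), take $x_{kj}=(y_\Gamma,e_{kj})$ and $\sigma_{kj}=\beta_2\rho\,\varsigma_{kj}$. Proposition 2.2(b) and Lemma 2.4 give $\sum A_{kj}x_{kj}^2\le C$, so we may choose $a_{kj}=A_{kj}/C$. For $p>N/4$, and thus $p>1/2$, we have
\[
\sum_{k,j}A_{kj}^{-p}\le C\sum_j\nu_j^{1/2-2p}<\infty .
\]
In (c), choose $b_{kj}=1$. Then \eqref{hyp} holds with $S\le C/\rho$, because $1>N/4$. In (a), we have $\sum\varsigma_{kj}^2<\infty$. Choose $b_{kj}=A_{kj}^{1-\kappa/2}$, so that $b_{kj}^2/(A_{kj}\varsigma_{kj}^2)=\varsigma_{kj}^2$ and again $S\le C/\rho$. Writing $d_{kj}:=x_{kj}(u)-x_{kj}(\bar u)$, H\"older's inequality gives
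\[
\sum d_{kj}^2\le\Big(\sum b_{kj}d_{kj}^2\Big)^{2/\kappa}\Big(\sum A_{kj}d_{kj}^2\Big)^{1-2/\kappa}.
\]

In (b), take $x_{kj}=(u,e_{kj})$ and $\sigma_{kj}=\beta_5\rho\,\varsigma_{kj}$. The set $\uad$ is bounded in $H^1(0,T;H_\Gamma)$, so we may choose $a_{kj}=(1+k^2)/C$. Since $\kappa>2\ge N-1$, we have $\sum\varsigma_{kj}^2<\infty$. Choose $b_{kj}=(1+k^2)^{1-\kappa/2}\nu_j^{-\kappa/2}$. Then $b_{kj}^2/((1+k^2)\varsigma_{kj}^2)=\varsigma_{kj}^2$, so $S\le C/\rho$. Moreover,
\[
\|u-\bar u\|_*^2=\sum\nu_j^{-1}d_{kj}^2\le\Big(\sum b_{kj}d_{kj}^2\Big)^{2/\kappa}\Big(\sum(1+k^2)d_{kj}^2\Big)^{1-2/\kappa}.
\]

In all three cases, $D(u)\le C_1\sum b_{kj}d_{kj}^2$ with a constant $C_1$. The choice $c=2C_1t\rho$ in Theorem 3.1 concludes the proof.\qed

\head{Corollary 4.4:} {\em In cases {\rm(a)} and {\rm(b)}, almost surely there is a constant $C$ such that, for all $\alpha\in(0,1]$ and all optimal pairs $(\by^\alpha,u^\alpha)$ of $(\cP_\alpha)$,
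\begin{align*}
\|y_\Gamma^\alpha-\bar y_\Gamma\|&\le C\,\ve(\alpha)^{1/\kappa}&&\text{in case {\rm(a)}},\\
\|\by^\alpha-\bar\by\|_{\cE}+\|u^\alpha-\bar u\|^2&\le C\,\ve(\alpha)^{1/\kappa}&&\text{in case {\rm(b)}}.
\end{align*}}

\pf Almost surely, \eqref{rategrow} holds for some $t>0$. Then $D(u^\alpha)\le C\ve(\alpha)$ by \eqref{gap}. The estimates for the states follow from Lemma 2.5 and, in case (b), from \eqref{stab}.

For the controls, we write $u_d$ for the perturbed reference control. By \eqref{stab}, the tracking part of $j_0$ is Lipschitz continuous for $\|\cdot\|_*$, say with constant $L$. The optimality of $\bar u$ along the segment towards $u$ gives $\beta_5(\bar u-u_d,u-\bar u)\ge-L\|u-\bar u\|_*$. Expanding the quadratic term of the cost, we obtain
\[
\frac{\beta_5}2\|u-\bar u\|^2\le j_0(u)-j_0(\bar u)+2L\|u-\bar u\|_* .
\]
It remains to take $u=u^\alpha$.\qed

\subsection{An optimal control that is not a deep quench limit}

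The following example lies within the framework of \cite{CFGS}.

\head{Theorem 4.5:} {\em Let $N=2$, $\varphi(\alpha)=\alpha^2$, $\psi(\alpha)=\alpha$, $\beta_2=\beta_5=1$, $\beta_1=\beta_3=\beta_4=0$, $u_d=0$, $\by_0=0$, and $f_2=0$. There are a smooth function $g_2$ and constants $z_\Sigma,\widetilde u_1,\widetilde u_2,M_0$ such that some optimal control for $(\cP_0)$ is not a weak limit of optimal controls for $(\cP_{\alpha_n})$, for any sequence $\alpha_n\searrow0$.}

\pf We construct a problem with two optimal controls, between which the logarithmic term distinguishes at first order.

\head{First step: a problem without obstacles.} For $0<\nu<1$, let $G(r):=\tanh(r/\nu)$, so that $rG(r)\ge|r|-\nu$. For $u\in L^2(\Sigma)$, let $\bY=\bY(u)\in\cW_0$ solve
\begin{equation}\label{free}
\ip{\partial_t\bY}{\bv}+B(\bY,\bv)+\int_\Gamma G(Y_\Gamma)v_\Gamma=\int_\Gamma u\,v_\Gamma\qquad\text{for all }\bv\in\cV_\Omega .
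\end{equation}
For $s\ge0$, we minimize
\[
I_s(u):=\frac12\|u\|^2+\frac12\|Y_\Gamma\|^2-s\int_\Sigma Y_\Gamma
\]
over $L^2(\Sigma)$. The map $u\mapsto Y_\Gamma$ takes weakly convergent sequences to strongly convergent ones. Hence minimizers exist. For the same reason, if $s_n\to s$, then minimizers of $I_{s_n}$ have a subsequence that converges strongly to a minimizer of $I_s$.

The constants in this step do not depend on $\nu$. Test \eqref{free} with $\bY$ and use $|u|\le\frac12+(|u|-\frac12)^+$. We have
\[
\|(|u|-\tfrac12)^+\|_{L^{4/3}(\Sigma)}\le C\|u\|^{3/2},\qquad\|Y_\Gamma\|_{L^4(\Sigma)}\le C\|\bY\|_{\cE}.
\]
Young's inequality then gives the first of the following estimates, and the same test gives the other two:
\begin{equation}\label{three}
\begin{gathered}
\|Y_\Gamma\|_{L^1(\Sigma)}\le C_1(\nu+\|u\|^3),\\
\|Y_\Gamma\|_{L^1(\Sigma)}-\nu|\Sigma|\le(u,Y_\Gamma)\le C\|u\|^2 .
\end{gathered}
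\end{equation}

Let $\bY^*$ solve \eqref{free} with $G$ replaced by $0$ and with $u=1$. Then $\bY^*\neq0$, and testing with $\bY^*$ shows that $\int_\Sigma Y^*_\Gamma>0$. The control $1+G(Y_\Gamma^*)$ is bounded by $2$ and generates $\bY^*$. Hence there is $s_1>0$, independent of $\nu$, with $\min I_{s_1}\le-1$.

Let $s\le s_1$, and let $u$ minimize $I_s$. Since $I_s(u)\le I_s(0)=0$,
\[
\|u\|^2\le2s_1\|Y_\Gamma\|_{L^1(\Sigma)}\le2s_1C_1(\nu+\|u\|^3).
\]
With $r:=1/(4s_1C_1)$, it follows that $u$ is either \emph{small}, meaning $\|u\|^2\le\nu/r$, or \emph{large}, meaning $\|u\|\ge r$. By \eqref{three},
\begin{align*}
&(u,Y_\Gamma)\le C\nu\quad\text{and}\quad I_s(u)\ge-C\nu&&\text{if $u$ is small},\\
&(u,Y_\Gamma)\ge r^2/(2s_1)-\nu|\Sigma|&&\text{if $u$ is large}.
\end{align*}
We fix $\nu$ so small that the two ranges for $(u,Y_\Gamma)$ are disjoint and $C\nu<1$. The minimizer for $s=0$ is small, and all minimizers for $s=s_1$ are large. The sets of parameters that admit a small or a large minimizer, respectively, are closed and cover $[0,s_1]$. They must therefore intersect. We obtain a value $s$ and two minimizers $u^0,u^1$ of $I_s$ whose states satisfy
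\begin{equation}\label{order}
(u^0,Y_\Gamma^0)<(u^1,Y_\Gamma^1).
\end{equation}

\head{Second step: the data.} The function $G'$ is bounded and continuous, so the usual adjoint calculus applies to \eqref{free}. It gives $u^i=-q_\Gamma$, where $\bq(T)=0$ and
\[
-\ip{\partial_t\bq}{\bv}+B(\bq,\bv)=\int_\Gamma\big(Y_\Gamma^i-s-G'(Y_\Gamma^i)q_\Gamma\big)v_\Gamma\qquad\text{for all }\bv\in\cV_\Omega .
\]
The form $B$ is symmetric, so $\bq\in H^1(0,T;\cH)\cap L^\infty(0,T;\cV)$. As $N=2$, we have $V_\Gamma\subset L^\infty(\Gamma)$, and therefore $u^0,u^1\in\cX$.

Put $\mathcal U_R:=\{u\in\cX:|u|\le R,\ \|\partial_tu\|\le R\}$, and choose $R$ with $u^0,u^1\in\mathcal U_{R/2}$. For $u\in\mathcal U_{2R}$, the argument of Lemma 2.4 bounds $\partial_t\bY(u)$ in $L^\infty(0,T;\cH)$. Elliptic regularity, as in the fifth estimate of \cite[Prop.~2.3]{CFGS}, then bounds $Y(u)$ in $L^\infty(0,T;H^2(\Omega))$. Thus $|Y(u)|\le K$ for some $K$.

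For $0<\lambda\le1/(2K)$, define
\[
g_2'(r):=\lambda G(r/\lambda),\qquad z_\Sigma:=\lambda s,\qquad\uad:=\lambda\,\mathcal U_R .
\]
For $u\in\mathcal U_{2R}$, we have $\cS_0(\lambda u)=\lambda\bY(u)$ and $j_0(\lambda u)=\lambda^2I_s(u)+\text{const}$. Hence both controls $\bar u^i:=\lambda u^i$ minimize $j_0$, even over $\lambda\,\mathcal U_{2R}$. Denote the minimum by $j^*$ and their states by $\bar\by^i$. Since $h'(r)=2r+O(r^3)$, \eqref{order} allows us to fix $\lambda$ so small that
\[
D_0<D_1,\qquad\text{where }D_i:=(\bar u^i,h'(\bar y_\Gamma^i)).
\]

\head{Third step: the selection.} For small $\alpha$, the control $v^\alpha:=\bar u^0+\alpha h'(\bar y^0_\Gamma)$ is admissible. The function $\bar\by^0$ is an $\alpha$-solution with load $(\alpha^2h'(\bar y^0),v^\alpha)$. By \eqref{stab}, $\|\cS_\alpha(v^\alpha)-\bar\by^0\|_{\cE}\le C\alpha^2$, and so
\begin{equation}\label{upper}
\min_{\uad}j_\alpha\le j^*+\alpha D_0+O(\alpha^2).
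\end{equation}

Suppose that, along a sequence $\alpha\searrow0$, optimal controls $u^\alpha$ for $(\cP_\alpha)$ converge weakly to $\bar u^1$. Let $\by^\alpha$ be their states. By Lemmas 2.4 and 2.5, and since $H^1(0,T;V_\Gamma)$ is compactly embedded in $C^0(\overline\Sigma)$, we have $y_\Gamma^\alpha\to\bar y_\Gamma^1$ uniformly. For small $\alpha$, the functions $h'(y_\Gamma^\alpha)$ are therefore bounded in $\cX$, and
\[
\widetilde u^\alpha:=u^\alpha-\alpha h'(y_\Gamma^\alpha)\in\lambda\,\mathcal U_{2R}.
\]
Now $\by^\alpha$ is a $0$-solution with load $(-\alpha^2h'(y^\alpha),\widetilde u^\alpha)$. As in Lemma 2.5, \eqref{stab0} and \eqref{elem} give $\|\by^\alpha-\cS_0(\widetilde u^\alpha)\|_{\cE}\le C\theta(\alpha^2)=o(\alpha)$. Consequently,
\[
j_\alpha(u^\alpha)=j_0(\widetilde u^\alpha)+\alpha\,(u^\alpha,h'(y_\Gamma^\alpha))+o(\alpha)\ge j^*+\alpha D_1+o(\alpha).
\]
This contradicts \eqref{upper}.\qed

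\section{The optimality system}

We now let $\bl\in\cG$ vary and keep all other data fixed. Let $\bar u\in\uad$ have the state $\bar\by=\cS_0(\bar u,\bl)$ and the selection $\bar\bxi$. The cone of feasible directions and the critical cone are
\begin{align*}
\mathcal R&:=\{\bet\in\cW_0:\ |\bar y+s\eta|\le1\text{ a.e.\ in $Q$ for some }s>0\},\\
\mathcal C&:=\{\bet\in\overline{\mathcal R}:\ \bar\xi\eta=0\text{ a.e.\ in }Q,\ \ \bar\xi_\Gamma\eta_\Gamma=0\text{ a.e.\ on }\Sigma\},
\end{align*}
where the closure is taken in $\cW$. The linearized operator $\mathcal L:\cW_0\to\cF$ is defined by
\[
\langle\mathcal L\bet,\bv\rangle_{\cF}:=\int_0^T\!\Big(\ip{\partial_t\bet}{\bv}+B(\bet,\bv)+\int_\Omega f_2''(\bar y)\eta v+\int_\Gamma g_2''(\bar y_\Gamma)\eta_\Gamma v_\Gamma\Big)dt
\]
for $\bv\in L^2(0,T;\cV_\Omega)$. Here $\langle\cdot,\cdot\rangle_{\cF}$ is the pairing of $\cF$ with that space.

\head{Theorem 5.1:} {\em For almost every $\bl\in\cG$, every local minimizer $\bar u$ of $(\cP_0)$ is strongly stationary. That is, there are $\bq\in L^\infty(0,T;\cH)\cap L^2(0,T;\cV_\Omega)$ and $\Lambda\in\cW_0^*$ such that
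\begin{gather}
\langle\mathcal L\bet,\bq\rangle_{\cF}+\langle\Lambda,\bet\rangle=D_{\by}\cJ(\bar\by,\bar u)\bet\qquad\text{for all }\bet\in\cW_0,\label{o1}\\
(q_\Gamma+\beta_5(\bar u-u_d),v-\bar u)\ge0\qquad\text{for all }v\in\uad,\label{o2}\\
q\,\bar\xi=0\ \text{ a.e.\ in }Q,\qquad q_\Gamma\,\bar\xi_\Gamma=0\ \text{ a.e.\ on }\Sigma,\label{o3}\\
\bar y\,q\le0\ \text{ a.e.\ on }\{|\bar y|=1\},\qquad\bar y_\Gamma\,q_\Gamma\le0\ \text{ a.e.\ on }\{|\bar y_\Gamma|=1\},\label{o4}\\
\langle\Lambda,\bet\rangle\ge0\qquad\text{for all }\bet\in\mathcal C.\label{o5}
\end{gather}
In particular, $\Lambda$ vanishes on every $\bet\in\cW_0$ with $|\eta|\le C(1-\bar y^2)$. Moreover, for almost every $\bl$ the global minimizer is unique, and its adjoint state $\bq$ can be taken to be the G\^ateaux gradient of the optimal value with respect to $\bl$.}

\medskip
Equation \eqref{o1} is the adjoint equation (4.41) of \cite{CFGS}, with the terminal costs included. Conditions \eqref{o3}--\eqref{o5} are the analogues of the conditions in \cite{MP,Chr}.

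\pf For $\cM\in\mathfrak B$, consider the value function
\[
\Phi_{\cM}(\bl):=\min_{u\in\cM}\cJ(\cS_0(u,\bl),u).
\]
By \eqref{stab},
\begin{equation}\label{lip}
|\Phi_{\cM}(\bl+\bk)-\Phi_{\cM}(\bl)|\le C\min\{\|\bk\|_{\cF},\|\bk\|_{L^1(0,T;\cH)}\}\qquad\text{for all }\bk\in\cG .
\end{equation}
A real-valued Lipschitz function on a separable Banach space is G\^ateaux differentiable outside a Borel set that is null for every nondegenerate Gaussian measure \cite{Ph}. Hence, for almost every $\bl$, all of the countably many functions $\Phi_{\cM}$ are differentiable at $\bl$. We fix such an $\bl$.

Let $\bar u$ be a local minimizer. Choose a neighborhood $\cM\in\mathfrak B$ of $\bar u$ over which it is a minimizer, and let $\bq\in\cG$ be the gradient of $\Phi_{\cM}$ at $\bl$. By \eqref{lip} and duality, $\bq\in L^\infty(0,T;\cH)\cap L^2(0,T;\cV_\Omega)$. We define $\Lambda$ by \eqref{o1}.

\head{First step: a comparison inequality.} Let $K\in\cF$. For small $s>0$, suppose that $u_s\in\cM$ and that $\by_s$ is a $0$-solution with initial value $\by_0$ and load
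\[
\bl+(0,u_s)+sK+o(s)\qquad\text{in }\cF .
\]
We claim that
\begin{equation}\label{key}
\langle K,\bq\rangle_{\cF}\le\liminf_{s\searrow0}\frac{\cJ(\by_s,u_s)-\cJ(\bar\by,\bar u)}s .
\end{equation}
Indeed, for $\bk\in\cG$, estimate \eqref{stab} gives
\[
\Phi_{\cM}(\bl+s\bk)\le\cJ(\cS_0(u_s,\bl+s\bk),u_s)\le\cJ(\by_s,u_s)+Cs\|\bk-K\|_{\cF}+o(s).
\]
Subtract $\Phi_{\cM}(\bl)=\cJ(\bar\by,\bar u)$, divide by $s$, and let $s\searrow0$. Letting $\bk\to K$ in $\cF$ then proves \eqref{key}.

\head{Second step: variations of the control and of the selection.} For $v\in\uad$, take $u_s=\bar u+s(v-\bar u)$, $\by_s=\bar\by$, and $K=(0,\bar u-v)$. Then \eqref{key} is \eqref{o2}.

Next, let $\boldsymbol\zeta\in\cG$ satisfy the inclusions \eqref{s3} at $\bar\by$. Then so does $\bar\bxi+s(\boldsymbol\zeta-\bar\bxi)$ for $0<s<1$. We may thus take $u_s=\bar u$, $\by_s=\bar\by$, and $K=\boldsymbol\zeta-\bar\bxi$, which gives
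\[
(\bq,\boldsymbol\zeta-\bar\bxi)_{\cG}\le0 .
\]
Let $A\subset Q$ be measurable, and keep $\zeta_\Gamma=\bar\xi_\Gamma$. The choices $\zeta=(1\pm\chi_A)\bar\xi$ yield the first part of \eqref{o3}. The choice $\zeta=\bar\xi+\bar y\chi_A$, with $A\subset\{|\bar y|=1\}$, yields the first part of \eqref{o4}. The boundary relations follow in the same way.

\head{Third step: variations of the state.} Let $\bet\in\mathcal R\cap\mathcal C$. For small $s$, the function $\by_s:=\bar\by+s\bet$ takes values in $[-1,1]$ and agrees with $\bar\by$ wherever $\bar\bxi$ does not vanish. Hence $\bar\bxi$ is also a selection for $\by_s$. Since $\bet$ is bounded, $\by_s$ is a $0$-solution with load $\bl+(0,\bar u)+s\mathcal L\bet+O(s^2)$. Now \eqref{key} gives $\langle\Lambda,\bet\rangle\ge0$.

If $\bet\in\cW_0$ and $|\eta|\le C(1-\bar y^2)$, then both $\bet$ and $-\bet$ belong to $\mathcal R\cap\mathcal C$. Therefore $\langle\Lambda,\bet\rangle=0$.

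\head{Fourth step: $\mathcal R\cap\mathcal C$ is dense in $\mathcal C$.} Let $\bet\in\mathcal C$, and let $\bet_n\in\mathcal R$ converge to $\bet$ in $\cW$. Put
\[
\widetilde\eta_n:=\min\{\eta_n^+,\eta^+\}-\min\{\eta_n^-,\eta^-\}.
\]
The lattice operations commute with traces and are continuous in $H^1(Q)$ and in $H^1(\Sigma)$. Hence $\widetilde\bet_n\to\bet$ in $\cW$. The function $\widetilde\eta_n$ lies between $0$ and $\eta_n$, and it vanishes wherever $\eta$ does. The same is true of the traces.

It remains to correct the mean value. The function $d(t):=(1-\bar y(t)^2)^\Omega$ belongs to $H^1(0,T)$, and it is positive on $[0,T]$. Indeed, $\bar y(t)\in V$ for every $t$. If $d(t)=0$, then $\nabla\bar y(t)=0$, so $\bar y(t)\equiv\pm1$, which contradicts $|m_0|<1$. Thus $c_n:=\widetilde\eta_n^{\,\Omega}/d\to0$ in $H^1(0,T)$, and $c_n(0)=0$. The functions
\[
\widehat\eta_n:=\widetilde\eta_n-c_n(1-\bar y^2),
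\]
together with their traces, belong to $\mathcal R\cap\mathcal C$ and converge to $\bet$ in $\cW$. This proves \eqref{o5}.

Finally, for global minimizers we may take $\cM=\uad$, so all of them share the same $\bq$. By \eqref{o2}, each of them is the $L^2(\Sigma)$-projection of $u_d-q_\Gamma/\beta_5$ onto $\uad$. They therefore coincide.\qed

\head{Remark 5.2:} Let $\Phi^\alpha(\bl)$ be the optimal value of $(\cP_\alpha)$, and let $\bq^\alpha(\bl)$ be its gradient, which exists for almost every $\bl$. If $\alpha>0$ and the optimal state stays away from $\pm1$, the variation in the third step can be made in every bounded direction of $\cW_0$. This identifies $\bq^\alpha$ with the classical adjoint state.

By Lemmas 2.3 and 2.5, the functions $\Phi^\alpha$ are uniformly Lipschitz continuous and converge uniformly to $\Phi^0$. Their derivatives along any line therefore converge weakly-star in $L^\infty(\R)$. Let $\mu$ be a nondegenerate Gaussian measure on $\cG$. Applying Fubini's theorem along each eigenvector of its covariance, we obtain, for every Borel set $A\subset\cG$,
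\[
\int_A\bq^\alpha\,d\mu\ \to\ \int_A\bq^0\,d\mu\qquad\text{weakly in $\cG$ as }\alpha\searrow0 .
\]
In this averaged sense, the whole family of deep quench adjoint states has a single limit, and this limit is strongly stationary. We do not know whether the convergence also holds for almost every individual $\bl$.

\end{document}
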